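\documentclass{elsarticle}
\usepackage{geometry,amsmath,amssymb,amsthm,stmaryrd}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\tn[1]{\llbracket #1\rrbracket}
\newcommand\loc[1]{\langle #1\rangle}
\newcommand\bu{\mathbf u}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}
\newcommand\cI{\mathcal I}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\begin{frontmatter}

\title{On the Stability of Overset Grid Methods for Hyperbolic Problems: Overlaps of a Fixed Number of Cells in Any Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical overset grid method, in which each of two grids takes its fringe values by interpolation from the other, can be $L^2$ stable in any number of space dimensions when the overlap is only a fixed number of cells wide. The result holds for every symmetric hyperbolic system with smooth coefficients, on curvilinear grids in arbitrary relative position. It requires that the two schemes carry matching dissipation of order $2r$ and that the interpolation have order at least $2r$. Arbitrarily weak dissipation is enough if the schemes agree to order $3r$ near the overlap. Neither requirement can be dropped: with interpolation of order $2r-2$, or with unmatched dissipation, there are approximations that are unstable for every number of overlap cells and every strength of dissipation. The stable approximations converge with order $2r-1$ to smooth solutions, including periodic solutions of nonlinear systems such as the three-dimensional Euler equations.
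\end{abstract}
\end{frontmatter}

\section{Introduction}

An overset, or Chimera, grid \cite{Steger,Chesshire} covers a complicated domain with structured grids that are generated independently and allowed to overlap. Each grid carries its own difference scheme. In the classical method, the values that a scheme needs beyond the edge of its grid, at the \emph{fringe points}, are interpolated from another grid. The overlap is usually a few cells wide, so that it shrinks under refinement, and artificial dissipation is added to keep the computation from blowing up (see the discussion in \cite{Islam}).

The theory that supports this practice is essentially one-dimensional. Starius \cite{Starius} proved stability of a composite mesh scheme in one space dimension. The normal mode theory of \cite{GKS} has been applied to refinement interfaces \cite{Berger}, to pairs of interfaces \cite{Trefethen}, and to model problems on overlapping grids \cite{Olsson,Angel}. Energy estimates for one-dimensional overlaps were found in \cite{Sharan}.

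Kopriva, Nordstr\"om and Gassner \cite{KNG} took the multidimensional question back to the differential equations. They found penalty couplings that make the overset domain problem well-posed, and extended them to nonlinear systems in \cite{KGN}. Their estimate does not pass directly to a discretization \cite{KWN}. Glaubitz, Lampert, Winters and Nordstr\"om \cite{Glaubitz} recovered it in one dimension, for domains that do not change under refinement, and report the multidimensional case as open. We know of no stability theorem for general multidimensional systems in which the overlap shrinks with the mesh size $h$.

A shrinking overlap is a different problem from a fixed one. In a given time, a wave crosses a fixed overlap a bounded number of times. It can cross an overlap of $K$ cells $O(1/(Kh))$ times, and then any fixed gain per crossing destroys stability.

In this paper we treat that problem for the system
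\begin{equation}\label{eq:pde}
\omega_t+A\cdot\nabla\omega\equiv\omega_t+\sum_{i=1}^dA_i(x,t)\frac{\partial\omega}{\partial x_i}=0 .
\end{equation}
The matrices $A_i$ are real, smooth and symmetric. They need not commute, and the grid edges may be characteristic. The coupling is plain interpolation, with no penalty terms and no conservative correction.

We show that there is a number $K_0$, independent of $h$, such that every overlap of $K\ge K_0$ cells gives a stable approximation, provided that the two schemes have matching dissipation of order $2r$ and that the interpolation has order $q\ge2r$. We also show that $q=2r-2$ is not enough. Symmetric Lagrange interpolation has even order, so for it the condition $q\ge2r$ is sharp. In particular, fourth difference dissipation can be paired with cubic interpolation, but not in general with linear interpolation.

The proof combines three techniques. We
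\begin{enumerate}
\item[(T1)] apply the energy method to the \emph{difference} of the two grid solutions, measuring it on one grid near one edge of the overlap and on the other grid near the other edge,
\item[(T2)] estimate high derivatives of the solutions by comparison with a single differential equation on the whole domain, and
\item[(T3)] measure time in an $L^1$-type norm, in which the gain of the loop formed by (T1) and (T2) is a negative power of $K$.
\end{enumerate}
The weighted energy in (T1) is modeled on the overlap energy of \cite{KNG}. The notion of dissipativity is that of Kreiss \cite{Kreiss}. We also use the sharp G{\aa}rding inequality \cite{LN}, the familiar device of logarithmic cutoffs with Hardy's inequality, and an iteration over nested regions as in \cite{NS}. The passage to nonlinear problems follows Strang \cite{Strang}. Table \ref{tab} lists the results.

\begin{table}[htp]
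\centering
\begin{tabular}{l|llll}
Equation & Dissipation & Interpolation & Dimension & Result\\ \hline
Scalar & Matched & $q=2r-2$ & 1D & Unstable, Thm.~\ref{thm:low}\\
System & Unmatched & Exact & 2D & Unstable, Thm.~\ref{thm:mis}\\
System & Matched & $q\ge2r$ & Any & Stable, Thm.~\ref{thm:main}\\
System & Matched & $q\ge2r$ & Any & Convergent, Thm.~\ref{thm:lin}\\
Nonlinear system & Matched & $q\ge2r$ & Any & Convergent, Thm.~\ref{thm:nonlin}
\end{tabular}
\caption{Results for overlaps of a fixed number of cells}\label{tab}
\end{table}

\section{The Overset Grid Approximation}

Let $\Omega$ be an open subset of a flat torus, which includes bounded domains and periodic problems. The grids meet along a closed hypersurface $\Gamma=\{\rho=0\}$, where $\rho$ is smooth on $\overline\Omega$. We assume that the closure of $\cN=\{|\rho|<\rho_0\}$ lies in $\Omega$ and that $\nabla\rho\ne0$ there.

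The grid $\Omega^h_u$ covers $\{\rho<\rho_0\}$ and the grid $\Omega^h_v$ covers $\{\rho>-\rho_0\}$. Near $\overline\cN$, the grid $\Omega_k^h$, $k=u,v$, is the set where $\xi_k\in h\mathbb Z^d$. Here $\xi_k$ is a smooth system of curvilinear coordinates, some of which may be periodic. The two systems are unrelated, so the grids can differ in spacing and orientation. We write $X_k=\partial x/\partial\xi_k$, and $T_k^\nu$ for the shift $\xi_k\mapsto\xi_k+h\nu$.

Only part of each grid is used. A point of $\Omega_u^h$ is \emph{active} if $\rho<Kh$ and \emph{inactive} if $\rho\ge(K+C_0)h$, where $C_0\ge2$ is fixed. Points in between may be classified either way. The same rule, with $-\rho$ for $\rho$, applies to $\Omega_v^h$. The fringe points are the inactive points that occur in the stencil of an active one. The semi-discrete approximation is
\begin{equation}\label{eq:scheme}
\left\{\begin{aligned}u_t+L_uu&=f_u&&\text{at active points}\\ u&=\cI v&&\text{at fringe points}\end{aligned}\right.
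\qquad
\left\{\begin{aligned}v_t+L_vv&=f_v&&\text{at active points}\\ v&=\cI u&&\text{at fringe points.}\end{aligned}\right.
\end{equation}
Near $\overline\cN$ the difference operators and their symbols are the finite sums
\[
L_k=\frac1h\sum_\nu\big(a_{k,\nu}(x,t)+O(h)\big)T_k^\nu,\qquad
\sigma_k(x,t,\eta)=\sum_\nu a_{k,\nu}\,e^{i\eta\cdot X_k\nu},
\]
with smooth real matrices $a_{k,\nu}$. Both symbols are written in terms of the physical wave vector $\eta$, so that they can be compared. The norm of a grid function is $\norm{y}^2=\sum h^d|y|^2$.

We fix $r\ge1$ and make four assumptions, the first two near $\overline\cN$.
\begin{enumerate}
\item[(A1)] \emph{Dissipativity.} The Hermitian part of $\sigma_k$ is at least $c|\eta|^{2r}$ whenever $X_k^T\eta\in[-\pi,\pi]^d$.
\item[(A2)] \emph{Matched dissipation.} $\sigma_k=iA\cdot\eta+P(x,t,\eta)+O(|\eta|^{2r+1})$, where $P$ is homogeneous of degree $2r$ in $\eta$ and is the same for both grids.
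\item[(A3)] \emph{Interpolation.} $\cI$ uses bounded scalar weights and donor points within a distance $Ch$. It has order $q\ge2r$, that is, it is exact for polynomials of degree less than $q$ in the donor coordinates.
\item[(A4)] \emph{Stability away from the overlap.} The matrix $L_k$, including its physical boundary conditions, couples only points within a distance $Ch$. It has entries of size $O(1/h)$, boundedly many in each row and column. In a time-independent inner product whose norm is uniformly equivalent to $\norm\cdot$, we have $(y,L_ky)\ge-C\norm y^2$ for all $y$ supported on active points with $|\rho|\ge\rho_0/4$.
\end{enumerate}
Assumption (A4) is the usual energy estimate for a single grid. In addition, we need \emph{one} of the conditions
\begin{enumerate}
\item[(M1)] $\sigma_u-\sigma_v=O(|\eta|^{3r+1})$ in $\cN$,
\item[(M2)] $|A\cdot\nabla\rho|\le K^{1-2r}$ on $\Gamma$.
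\end{enumerate}

\begin{ex}\label{ex:central}
Let $\mathcal D_{k,i}=\sum_j(\partial\xi_{k,j}/\partial x_i)D_{k,j}$, where $D_{k,j}$ is the central difference of even order $p$ in the direction $\xi_{k,j}$. Let $\Delta_k$ be a scalar approximation of order $p'\ge2$ to the Laplacian whose symbol is real, and negative at all nonzero grid frequencies. One choice, with $p'=p$, is $\sum_i\mathcal D_{k,i}^2-h^{-2}\sum_j(\delta_j^*\delta_j)^{p/2+1}$, where $\delta_j$ is the undivided forward difference. Take
\begin{equation}\label{eq:central}
L_k=\sum_iA_i\mathcal D_{k,i}+\gamma h^{2r-1}(-\Delta_k)^r .
\end{equation}
For $p\ge2r$, (A1) and (A2) hold with $P=\gamma|\eta|^{2r}$. There are two ways to meet the last condition.
\begin{enumerate}
\item[(a)] If $p\ge3r$ and $p'\ge r+1$, then (M1) holds for every $\gamma>0$.
\item[(b)] If $p\ge2r$ and $\gamma\ge\max(1,K^{2r-1}\max_\Gamma|A\cdot\nabla\rho|)$, we use $\gamma t$ as the time variable. This gives \eqref{eq:central} with $\gamma=1$ and matrices $A_i/\gamma$. Then (M2) holds, and the constants in (A1)--(A3) are independent of $\gamma$.
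\end{enumerate}
\end{ex}

\begin{ex}\label{ex:any}
Any two schemes that satisfy (A1) and have order $2r-1$, such as upwind schemes, can be matched by altering one of them near $\Gamma$. Put $z_j=e^{i(X_u^T\eta)_j}-1$. There is a polynomial in $z$ of degree at most $3r$, with smooth real coefficients, that equals $\sigma_v+O(|\eta|^{3r+1})$. Adding $C(\sum_j|z_j|^2)^{2r}$ with $C$ large gives a symbol on $\Omega_u^h$ that satisfies (A1). We use it near $\Gamma$ and blend it into $\sigma_u$ with a smooth cutoff. The order and (A1) are preserved, and (A2) and (M1) hold in a smaller neighborhood $\cN$.
\end{ex}

When $K$ is large all donor points are active. Eliminating the fringe values from \eqref{eq:scheme} then leaves a system $\bu_t+\mathbf L\bu=\mathbf f$ for the vector $\bu$ of active values. For a given $K$, we call the approximation \emph{stable} if for each $T$ there is a $C$ such that, for all small $h$,
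\begin{equation}\label{eq:stable}
\norm{\bu(t)}\le C\Big(\norm{\bu(t_0)}+\int_{t_0}^t\norm{\mathbf f}\,dt'\Big),\qquad 0\le t_0\le t\le T .
\end{equation}

\section{Unstable Overset Grid Approximations}

We begin with two examples that explain (A2) and (A3). Both have $\rho=x_1$ near the interface and are written in units where $h=1$.

In each we find a solution $e^{st}y$ with $\operatorname{Re}s>0$ and with $y$ decaying exponentially in $|x_1|$. This rules out stability on a torus. Indeed, cutting $y$ off at $|x_1|\sim1/h$ produces a forcing of relative size $e^{-c/h}$. Then \eqref{eq:stable} would give $e^{T\operatorname{Re}s/h}\le C(1+e^{-c/h}e^{T\operatorname{Re}s/h})$, which is false for small $h$.

\subsection{Low Order Interpolation in One Space Dimension}

Let $r\ge2$. On the grids $\mathbb Z$ for $u$ and $2\mathbb Z$ for $v$, we approximate $\omega_t=0$ by
\begin{equation}\label{eq:zero}
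y_t+\gamma(-D_+D_-)^ry=0,
\end{equation}
where $D_\pm$ are the divided differences of the grid in question. The active points are $x<K'$ for $u$ and $x>-K$ for $v$, with $K'=K$ or $K+1$. Values are copied at even points. At odd points we use symmetric Lagrange interpolation with $q=2r-2$ points. All of our assumptions hold, with (M2), except that $q<2r$.

The problem \eqref{eq:zero} arises whenever the interface is characteristic. For example, it governs the tangential velocity in acoustics when the solution depends only on the normal coordinate.

\begin{thm}\label{thm:low}
Let $r\ge2$, $q=2r-2$ and $\gamma>0$, and let $K$ be any integer large enough that the donor points are active. Then the approximation \eqref{eq:zero} is unstable for at least one of the choices $K'=K$, $K'=K+1$.
\end{thm}

\begin{proof}
Let $x_1<\dots<x_r$ be the fringe points of $v$ and $x_{r+1}<\dots<x_{2r}$ those of $u$. For $s>0$, the fringe values determine unique square summable solutions $u,v$ of $sy+\gamma(-D_+D_-)^ry=0$, since the operator with zero fringe values is bounded and non-negative. These solutions decay exponentially, and they satisfy the coupling conditions when
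\[
m_j\equiv u(x_j)-\cI v(x_j)=0,\qquad j=1,\dots,2r .
\]
Let $\mathcal D(s)$ be the determinant of the map from the $2r$ fringe values to $(m_j)$. It is real and continuous. As $s\to\infty$ the active values tend to zero, so $\mathcal D(s)$ tends to a limit $\pm1$ that depends only on $r$.

Now let $s=\gamma\lambda^{2r}$ with $\lambda\to0^+$. Each of $u,v$ is a combination of $r$ exponentials $e^{\mu x}$ with $\mu=\lambda\zeta+O(\lambda^3)$ and $(-\zeta^2)^r=-1$. We have $\operatorname{Re}\zeta>0$ for $u$ and $\operatorname{Re}\zeta<0$ for $v$. Put $u_n=\lambda^{-n}u^{(n)}(0)$ and $v_n=\lambda^{-n}v^{(n)}(0)$, and use those with $n<r$ as coordinates. To leading order, the change of coordinates has as its determinant a power of $\lambda$ times two Vandermonde determinants, so its sign depends only on $r$. As $\lambda\to0$, the remaining $u_n,v_n$ tend to the derivatives at zero of the solutions of $y+(-\partial_x^2)^ry=0$ that decay to the left and to the right, respectively. Taylor's formula gives
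\[
m_j=\sum_{n=0}^{q}\lambda^n(u_n-v_n)\frac{x_j^n}{n!}-\lambda^{q}v_qe_j+O(\lambda^{q+1}),
\]
where $e_j$ is the interpolation error of $x^q/q!$ at $x_j$. It is zero at even points and equals a constant $e_*\neq0$ at odd points.

The determinant of the $2r$ vectors $(x_j^n/n!)_j$, $n\le q$, and $(e_j)_j$ is a positive multiple of the divided difference
\[
b=e_*\sum_{x_j\text{ odd}}\ \prod_{i\ne j}(x_j-x_i)^{-1}.
\]
The sum is not empty because $r\ge2$. Its terms have the sign $(-1)^j$, and all its indices $j$ have the same parity. So $b\ne0$, and $b$ changes sign when $K'$ is increased by one. It follows that
\[
\mathcal D(s)=c(\lambda)\big(b\,\Theta+O(\lambda)\big),\qquad c(\lambda)>0,
\]
where $\Theta$ depends only on $r$. Up to sign, $\Theta$ is the determinant of the limits of the functionals $u_n-v_n$, $n\le q$, and $v_q$.

We claim that $\Theta\neq0$. If the limits of $u_n-v_n$ vanish for $n\le 2r-2$, the two half-line solutions join to form a multiple of the Green's function of $1+(-\partial_x^2)^r$. The $q$th derivative of that function at zero is $\pm(2\pi)^{-1}\int\eta^{2r-2}(1+\eta^{2r})^{-1}d\eta\ne0$. So if $v_q$ vanishes as well, the multiple is zero.

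Hence, for one choice of $K'$, $\mathcal D$ has opposite signs for small and large $s$, and it has a positive root.
\end{proof}

\subsection{Unmatched Dissipation in Two Space Dimensions}

Next let both grids be $\mathbb Z^2$, so that the interpolation is exact, with fringe lines $x_1=K$ for $u$ and $x_1=-K$ for $v$. We approximate the two-component system $\omega_t+a\omega_{x_2}=0$ by
\begin{equation}\label{eq:mis}
y_t+aD_{0}^{(2)}y=\gamma\big(B_kD_+^{(1)}D_-^{(1)}y+C_kD_+^{(2)}D_-^{(2)}y\big).
\end{equation}
The matrices $B_k,C_k$ are symmetric and positive definite, and satisfy
\[
B_v^{-1}C_v=Q^2,\qquad B_u^{-1}C_u=(Q^T)^2,\qquad Q=\begin{pmatrix}1&3\\0&2\end{pmatrix}.
\]
Such matrices exist. If $Q=E\operatorname{diag}(1,2)E^{-1}$, take $B_v=(EE^T)^{-1}$ and $C_v=B_vQ^2$, and do the same for $Q^T$. All of our assumptions hold, with $r=1$ and (M2), except that $P$ differs between the grids.

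\begin{thm}\label{thm:mis}
The approximation \eqref{eq:mis} is unstable for every $K\ge1$ and every $\gamma>0$.
\end{thm}

\begin{proof}
We look for solutions $e^{(\gamma s-ia\sin\theta)t+i\theta x_2}y(x_1)$ with $s\ge0$, and put $\mu=2\sin(\theta/2)>0$. The matrix $B_k^{-1}(s+\mu^2C_k)$ is diagonalizable with positive eigenvalues. Let $M_k$ be its image under $z\mapsto1+z/2-\sqrt{z+z^2/4}$. The decaying solutions satisfy $v(x_1+1)=M_vv(x_1)$ and $u(x_1-1)=M_uu(x_1)$. So the coupling conditions have a nonzero solution when $\det(I-M_v^{2K}M_u^{2K})=0$.

This determinant tends to one as $s\to\infty$. At $s=0$ we have $M_v=I-\mu Q+O(\mu^2)$ and $M_u=I-\mu Q^T+O(\mu^2)$, so it equals
\[
4K^2\mu^2\det(Q+Q^T)+O(\mu^3)=-4K^2\mu^2+O(\mu^3).
\]
There is therefore a root $s>0$ for every small $\theta>0$. We fix such a $\theta$ of the form $2\pi/n$ and take grids whose number of points in $x_2$ is a multiple of $n$.
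\end{proof}

\section{Stable Overset Grid Approximations in Any Space Dimension}

We now assume (A1)--(A4) and either (M1) or (M2). We put $\kappa=1$ in the first case and $\kappa=K^r$ in the second. Until the proof of Thm.~\ref{thm:main}, $\bu$ is a solution with $\mathbf f=0$ on an interval $[0,T_0]$, $T_0\le1$.

\subsection{Localization and Reconstruction}

Let $\chi_0$ be a smooth cutoff equal to one for $|\rho|\le\rho_0/4$ and to zero for $|\rho|\ge\rho_0/2$. The matrix $\mathbf L$ has entries $O(1/h)$ and couples points a distance $O(h)$ apart, so $[\mathbf L,\chi_0]$ is bounded uniformly in $h$. Hence $\chi_0\bu$ and $(1-\chi_0)\bu$ solve \eqref{eq:scheme} with forcing bounded by $C\norm\bu$. By (A4),
\begin{equation}\label{eq:far}
\norm{(1-\chi_0)\bu(t)}\le C\norm{\bu(0)}+CT_0\sup\norm{\bu}.
\end{equation}
From here on, $u$ and $v$ are the components of $\chi_0\bu$. We move the $O(h)$ parts of the coefficients into the forcing.

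Next, we divide $x$, $t$, $\xi_k$ and $\rho$ by $h$, so that the mesh size is one. The grid edges are at $\rho=\pm K+O(1)$, and the time interval is $[0,t_1]$ with $t_1=T_0/h$. Derivatives of the coefficients and of $X_k$ are $O(h)$. The forcing is bounded by a multiple of
\[
\cR(t)=h\norm{\bu(t)} .
\]

We take $K$ large and then $h\le h_0(K)$. The constants $C,c$ are independent of $K$ and $h$, while $C_K$ may depend on $K$. We write
\[
a\lesssim b\qquad\text{for}\qquad a\le Cb+C_K\cR .
\]
All derivatives of the functions $U,V$ defined below are bounded by nearby grid values. So any term in which a derivative or a difference falls on a coefficient or on $X_k$ has norm at most $C_K\cR$. We drop such terms, and the forcing, from pointwise formulas and account for them through $\cR$.

Let $(\cdot,\cdot)_k$ be the grid inner product with weight $|\det X_k|$, and let $\delta^j$ be the collection of forward differences of order $j$. The theorem of Lax and Nirenberg \cite{LN} states that a difference operator with a smooth, Hermitian, non-negative symbol is bounded below by $-Ch$. We apply it to the Hermitian part of $\sigma_k$ minus the symbol of $c(\delta^r)^*\delta^r$. By (A1),
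\begin{equation}\label{eq:garding}
(y,L_ky)_k\ge c\norm{\delta^ry}^2-Ch\norm y^2
\end{equation}
for all $y$ supported in $\cN$.

To compare the grids, we turn grid functions into smooth ones. Set
\[
M=2r^2+2r+1,\qquad R_ky=\sum_jy_j\Phi(\xi_k-j),
\]
where $\Phi\in C_c^\infty(\mathbb R^d)$ is such that $R_k$ interpolates and reproduces polynomials of degree less than $2M$. One obtains such a $\Phi$ by blending local tensor product Lagrange interpolants with a smooth translation invariant partition of unity. The operator $R_k$ commutes with the shifts $T_k^\nu$, and so with $L_k$ up to the terms that we drop.

Let $\loc F_j(x)$ be the supremum of $|\nabla^jF|$ over a ball about $x$. Its radius is independent of $K$ and $h$, and may be increased a finite number of times. For $j\le m\le2M$, and $F$ smooth,
\begin{enumerate}
\item[(R1)] on each cell, $\sup|\nabla^mR_ky|\le C\norm{\nabla^jR_ky}_{L^2(\mathrm{cell})}$,
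\item[(R2)] $|\nabla^jR_ky|$ is bounded by nearby values of $|\delta^jy|$, and $|\delta^jF|\le C\loc F_j$,
\item[(R3)] $|\nabla^j(R_kF-F)|\le C\loc F_m$,
\item[(R4)] $\big|(y,F)_k-\int R_ky\cdot F\,dx\big|\le C\sum|y|\loc F_m$.
\end{enumerate}
Property (R1) holds because the reconstructions form a finite dimensional space on a cell. Properties (R2) and (R3) follow from polynomial reproduction and Taylor's formula. Integrating the reproduction identities over a cell shows that $\int\Phi=1$ and that the other moments of $\Phi$ of order less than $2M$ vanish, which gives (R4).

At an inactive point of $\Omega_u^h$, the value of $R_vv$ involves only active values of $v$. Let $\tilde u$ equal $u$ at active points and $R_vv$ at inactive ones, and define $\tilde v$ in the same way. Put
\[
U=R_u\tilde u,\qquad V=R_v\tilde v,\qquad W=U-V .
\]
These are smooth functions with support in $\cN$, and \emph{$W$ vanishes at the inactive points of both grids}.

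We measure them by three quantities. For $0<s<1$, let $\Omega_u(s)=\{\rho<(1-s)K\}$ and $\Omega_v(s)=\{\rho>-(1-s)K\}$. With $\rho_*=\max(K-|\rho|,1)$ and $C_1$ a large fixed constant,
\begin{align*}
N_m(s)&=\norm{\nabla^mU}_{\Omega_u(s)}+\norm{\nabla^mV}_{\Omega_v(s)},\qquad N(s)=N_{2r+1}(s),\\
G&=\norm{\nabla^{2r}U}_{|\rho+K|\le C_1}+\norm{\nabla^{2r}V}_{|\rho-K|\le C_1},\\
Y&=\sum_{j=0}^{2M}\norm{\rho_*^{-(r-j)_+}\loc W_j}.
\end{align*}
Thus $N_m$ measures each solution away from the edge of its own grid, $G$ measures the interpolation error, and $Y$ measures the disagreement of the grids. Constants may depend on $s$. Note that $\norm{\loc W_0}\le K^rY$. Also, writing $U=V+W$ for $\rho\ge0$ and $V=U-W$ for $\rho\le0$,
\begin{equation}\label{eq:Nall}
\norm{\nabla^{2r+1}U}+\norm{\nabla^{2r+1}V}\lesssim N(1/2)+Y .
\end{equation}

At the fringe points, $\tilde u-u=V-\cI V$, which is bounded by $C\loc V_{2r}$ because of (A3). So at the active points
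\begin{equation}\label{eq:g}
(\partial_t+L_u)\tilde u=g_u,\qquad \norm{g_u}\lesssim G,\qquad g_u=0\ \text{ unless }|\rho-K|\le C .
\end{equation}
In particular, $(\partial_t+L_u)U=0$ for $\rho<K-C$. The same statements hold for $v$ with $-\rho$ in place of $\rho$.

\begin{lem}\label{lem:hardy}
$Y\lesssim\norm{\nabla^rW}+N_M(1/2)$.
\end{lem}

\begin{proof}
By symmetry it is enough to consider $\rho\ge0$. There we write $W=R_uW+(R_uV-V)$. By (R3) and (R1), the second term and its derivatives contribute at most $N_M(1/2)$.

The first term vanishes for $\rho\ge K+C$. By (R1), it remains to bound $\rho_*^{j-r}\nabla^jR_uW$ in $L^2$ for $j\le r$. Hardy's inequality states that $\int_0^ax^{-2n}F^2\le4\int_0^ax^{2-2n}F'^2$ for $n\ge1$ and $F$ vanishing near zero. Applying it $r-j$ times along the gradient lines of $\rho$ bounds that norm by $C\norm{\nabla^rR_uW}_{\rho\ge-C}$. This is $\lesssim\norm{\nabla^rW}+N_M(1/2)$.
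\end{proof}

\subsection{The Norm in Time and Interior Smoothing}

For (T3), let $\tau=K^{2r+1}$. For $a(t)\geq 0$, extended by zero outside $[0,t_1]$, define
\[
\tn a=\tau^{1/2}\sum_{n\ge0}a_n,\qquad a_n^2=\int_{n\tau}^{(n+1)\tau}a^2\,dt .
\]
A translation increases this norm by at most a factor of two. Hence
\begin{equation}\label{eq:tn}
\int a\,dt\le\tn a\le(t_1+\tau)\sup a,\qquad\tn{k*a}\le2\norm k_{L^1}\tn a .
\end{equation}
The norm is also suited to energy estimates. If $e\ge0$, then
\begin{equation}\label{eq:ode}
e'+e/\tau+a^2\le b^2\quad\Longrightarrow\quad\tn a\le C\tn b+C\big(\tau e(0)\big)^{1/2}.
\end{equation}
To see this, put $e_n=e(n\tau)^{1/2}$, note that $e_{n+1}\le\exp(-1/2)\,e_n+b_n$ and $a_n\le e_n+b_n$, and sum over $n$.

In inequalities between these norms, the sign $\lesssim$ allows an additional term $C_K\mathcal E$, where
\[
\mathcal E=\norm{\bu(0)}+\tn\cR .
\]

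\begin{lem}\label{lem:int}
If $0<s'<s<1$ and $m+r\le2M$, then $\tn{N_{m+r}(s)}\lesssim K^{-1/2}\tn{N_m(s')}$.
\end{lem}

\begin{proof}
Let $\zeta$ equal one near $\Omega_u(s)$ and vanish outside a slightly shrunken $\Omega_u(s')$, with $|\nabla\zeta|\le C/K$. Put $y=\zeta\delta^m\tilde u$. By \eqref{eq:g}, $(\partial_t+L_u)y=[L_u,\zeta]\delta^m\tilde u$. This has norm $\lesssim K^{-1}N_m(s')$, and $\norm y\lesssim N_m(s')$. Since $\tau\ge K$, \eqref{eq:garding} gives
\[
\frac d{dt}(y,y)_u+\frac1\tau(y,y)_u+c\norm{\delta^ry}^2\le\frac CKN_m(s')^2+C_K\cR^2 .
\]
Now use \eqref{eq:ode} and (R2), and repeat the argument for $v$.
\end{proof}

\subsection{The Energy Bound for the Difference}

We now carry out (T1). Near the edge of one grid only the other solution is smooth, so that is the one we sample.

\begin{lem}\label{lem:diff}
There is an $s_1\in(0,1/2)$, independent of $K$, such that for all large $K$
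\[
\tn Y\lesssim\tn G+\kappa\tn{N(s_1)} .
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be a large number, to be fixed before $K$, and put $\varepsilon=1/\log\Lambda$ and $s_0=1/(2\Lambda)$. Constants that depend on $\Lambda$ are written $C_\Lambda$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. Define
\[
\beta=\vartheta\Big(\varepsilon\log\frac K{K-\rho}\Big),\qquad\varphi_u=\sin\beta,\qquad\varphi_v=\cos\beta,
\]
with $\beta=\pi/2$ for $\rho\ge K$. These weights vary only on $\mathcal T=\{0\le\rho\le K-K/\Lambda\}$, which lies well inside both $\Omega_u(s_0)$ and $\Omega_v(s_0)$. They satisfy
\begin{equation}\label{eq:phi}
\varphi_u^2+\varphi_v^2=1,\qquad|\nabla^j\varphi_k|\le C\varepsilon\rho_*^{-j}\quad(j\ge1).
\end{equation}
The energy and its dissipation are
\[
e=\sum_{k=u,v}(\varphi_kW,\varphi_kW)_k,\qquad D^2=\sum_{k=u,v}\norm{\delta^r(\varphi_kW)}^2,
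\]
where the $k$th term is evaluated on $\Omega_k^h$.

\emph{Step 1: The dissipation controls $Y$.} By the product rule and \eqref{eq:phi}, we have $\norm{\delta^r(\varphi_kW)-\varphi_k\delta^rW}\lesssim\varepsilon Y$. On the support of $\varphi_u$ we have $W-R_uW=R_uV-V$, and on that of $\varphi_v$ we have $W-R_vW=U-R_vU$. By (R3), both are controlled by $N_M(s_0)$. So (R2) gives
\[
\norm{\varphi_k\nabla^rW}\lesssim D+\varepsilon Y+N_M(s_0).
\]
We sum over $k$ and use Lemma \ref{lem:hardy}. For small $\varepsilon$,
\begin{equation}\label{eq:YD}
Y\lesssim D+N_M(s_0).
\end{equation}

\emph{Step 2: The energy identity.} By \eqref{eq:g}, at the active points in the support of $\varphi_k$,
\[
(\partial_t+L_k)W=\pm g_k+F_k,\qquad F_u=(L_v-L_u)V,\qquad F_v=(L_v-L_u)U .
\]
We take the inner product with $\varphi_k^2W$, which vanishes at the inactive points, and use \eqref{eq:garding}. This gives
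\begin{equation}\label{eq:energy}
\tfrac12e'+cD^2\le\sum_k(\varphi_kW,[L_k,\varphi_k]W)_k+\sum_k(\varphi_k^2W,\pm g_k+F_k)_k+C_K\cR Y .
\end{equation}

\emph{Step 3: The commutators.} These are supported within a bounded distance of $\mathcal T$. We replace each grid sum by an integral using (R4) and (R3) with $m=2M$. Then we replace $L_k$ by its Taylor expansion, which by (A2) has the form
\[
A\cdot\nabla+\sum_{2r\le|\alpha|<2M}c_{k,\alpha}\partial^\alpha .
\]
Each error is at most $CK^rY$ times the norm, near $\mathcal T$, of a product $\loc{\varphi_k}_i\loc W_j$ with $i+j\ge2M$. If $j\ge M$, that norm is $\lesssim N_M(s_0)$ by (R1). Otherwise $i\ge2r+1$, and the norm is at most $C_\Lambda K^{-2r-1}K^rY$. So the errors total at most $C_\Lambda K^{-1}Y^2+CK^rYN_M(s_0)+C_K\cR Y$.

The first order part of the expansion contributes
\[
\int W^T\Big(A\cdot\sum_k\varphi_k\nabla\varphi_k\Big)W\,dx=0 .
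\]
This cancellation uses only \eqref{eq:phi}, and no diagonalization of the $A_i$.

The other parts are sums of integrals $\int\psi\,\partial^aW\cdot c\,\partial^bW\,dx$. Here $\psi$ is a product of derivatives of $\varphi_k$ of total order $j\ge1$, and $|a|+|b|+j\ge2r$. Integration by parts preserves this form, so we may assume that $|a|$ and $|b|$ differ by at most one. They are then both at most $r$ or both at least $r$, and in either case
\[
j\ge(r-|a|)_++(r-|b|)_+ .
\]
Since $|\psi|\le C\varepsilon\rho_*^{-j}$, each integral is bounded by $C\varepsilon Y^2$.

\emph{Step 4: The sources.} The function $g_k$ is supported where $\rho_*\le C$, so its term is at most $CY(G+C_K\cR)$.

By (A2), $\norm{F_k}\lesssim N(s_0)$ on the support of $\varphi_k$. The term with $F_k$ is therefore at most $CK^rY(N(s_0)+C_K\cR)$, which is all that we need under (M2).

Under (M1) we have
\[
F_u=\sum_{3r+1\le|\alpha|<M}c_\alpha\partial^\alpha V+O(\loc V_M).
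\]
We use (R4) with $m=M$ and integrate by parts $r$ times. The derivatives left on $V$ have order at least $2r+1$, and $\norm{\nabla^rR_u(\varphi_u^2W)}\lesssim Y$ by (R2) and \eqref{eq:phi}. So the term is at most $CY(N(s_0)+K^rN_M(s_0)+C_K\cR)$. The same holds for $F_v$.

\emph{Step 5: Conclusion.} Put $B=G+\kappa N(s_0)+K^rN_M(s_0)+C_K\cR$. Then \eqref{eq:energy} becomes
\[
\tfrac12e'+cD^2\le(C\varepsilon+C_\Lambda K^{-1})Y^2+CYB .
\]
By \eqref{eq:YD}, $Y^2\le CD^2+CB^2$. Also $e/\tau\le CK^{2r}Y^2/\tau=CY^2/K$. We fix $\Lambda$ and then take $K$ large, to get
\[
e'+e/\tau+cY^2\le CB^2 .
\]
Thus $\tn Y\lesssim\tn B$ by \eqref{eq:ode}. Finally, $M=(2r+1)+2r\cdot r$, so $2r$ applications of Lemma \ref{lem:int} give $K^r\tn{N_M(s_0)}\lesssim\tn{N(s_0/2)}$. The lemma follows with $s_1=s_0/2$.
\end{proof}

\subsection{Comparison with a Single Domain Problem}

For (T2) we use the modified equation that the two schemes share,
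\[
\cL=A\cdot\nabla+P(x,t,-i\nabla).
\]
By (A1) and (A2), the Hermitian part of $P$ is at least $c|\eta|^{2r}$. We extend $A$ and $P$ from the supports of $U$ and $V$ to the whole torus, keeping this property and the symmetry of $A$. The solution operator $S(t,t')$ of $\partial_t+\cL$ satisfies
\begin{equation}\label{eq:S}
\norm{\nabla^jS(t,t')F}\le C(t-t')^{-j/2r}\norm F,\qquad0<t-t'\le1/h,\quad 0\le j\le2r+1 .
\end{equation}
Indeed, in the original variables the equation is $z_t+A\cdot\nabla z+\epsilon Pz=0$ with $\epsilon=h^{2r-1}$. Symmetry and G{\aa}rding's inequality give
\[
\frac d{dt}\norm z_{H^j}^2+c\epsilon\norm z_{H^{j+r}}^2\le C\norm z_{H^j}^2 .
\]
We combine these inequalities for $j=0,r,2r,3r$, with weights proportional to $(\epsilon(t-t'))^{j/r}$. Interpolating in $j$ and rescaling gives \eqref{eq:S}.

The reconstruction $U$ solves the same equation up to the residual
\[
(\partial_t+\cL)U=R_u\big[(\partial_t+L_u)\tilde u\big]+(\cL-L_u)U .
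\]
The last term is bounded by $C\loc U_{2r+1}$. The bracket equals $g_u$ at active points. At inactive points $\tilde u=V$ for all $t$, so it equals $(L_u-L_v)V+L_uW$. There $L_uW$ involves nonzero values of $W$ only where $\rho_*\le C$. With \eqref{eq:Nall}, we get
\begin{align}
\norm{(\partial_t+\cL)U}_{\Omega_u(s)}&\lesssim N(s')\qquad(s'<s),\label{eq:resint}\\
\norm{(\partial_t+\cL)U}&\lesssim G+Y+N(1/2),\label{eq:resall}
\end{align}
and the same bounds hold for $V$.

\begin{lem}\label{lem:glue}
For $0<s\le1/2$ there is a smooth function $Z$, equal to $U$ on $\Omega_u(s/2)$, such that $\norm{Z(0)}\le C\norm{\bu(0)}$ and
\[
\tn{\,\norm{(\partial_t+\cL)Z}\,}\lesssim\tn{N(s/8)+G}+\kappa^{-1}\tn Y .
\]
\end{lem}

\begin{proof}
Under (M1) we take $Z=U$ and use \eqref{eq:resall}.

Under (M2) we take $Z=\chi U+(1-\chi)V$, where $\chi(\rho)$ is one on $\Omega_u(s/2)$ and zero outside $\Omega_u(s/3)$, with $|\nabla^j\chi|\le CK^{-j}$. By \eqref{eq:resint},
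\[
\norm{(\partial_t+\cL)Z}\lesssim N(s/8)+\norm{[\cL,\chi]W}.
\]
Let $\zeta(\rho)\in[0,1]$ be a cutoff with the same derivative bounds, equal to one where $\chi$ varies and supported in $\{0<\rho<(1-s/4)K\}$. Put
\[
\Xi_i=K^{i-2r}\norm{\zeta^i\nabla^iW}\quad(i\ge1),\qquad\Xi_0=K^{-2r}\norm W\le K^{-r}Y,\qquad\Xi=\sum_{i<2r}\Xi_i .
\]
By (M2), $|A\cdot\nabla\chi|+|A\cdot\nabla\zeta|\le CK^{-2r}$ for small $h$. So the product rule shows that $[\cL,\chi]W$ and $[\cL,\zeta^{2r}]W$ have norms at most $C\Xi$.

Let $y=\zeta^{2r}W$. Then $\norm{(\partial_t+\cL)y}\lesssim N(s/8)+\Xi$. We test the equation for $y$ with $(-\Delta)^ry$ and use G{\aa}rding's inequality. Poincar\'e's inequality across the strip gives $\norm{\nabla^ry}\le CK^r\norm{\nabla^{2r}y}$, so that for large $K$
\[
\frac d{dt}\norm{\nabla^ry}^2+\frac1\tau\norm{\nabla^ry}^2+c\norm{\nabla^{2r}y}^2\le C\big(N(s/8)+\Xi\big)^2+C_K\cR^2 .
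\]
Since $\Xi_{2r}\le\norm{\nabla^{2r}y}+C\Xi$, \eqref{eq:ode} gives $\tn{\Xi_{2r}}\lesssim\tn{N(s/8)}+\tn\Xi$.

An integration by parts shows that $\Xi_i^2\le C\,\Xi_{i-1}(\Xi_i+\Xi_{i+1})$ for $1\le i<2r$. By induction and Young's inequality, $\Xi\le\theta\,\Xi_{2r}+C_\theta\,\Xi_0$ for every $\theta>0$. Taking $\theta$ small, we get $\tn\Xi\lesssim\tn{N(s/8)}+K^{-r}\tn Y$.
\end{proof}

The next lemma supplies the small factor that closes the loop.

\begin{lem}\label{lem:gain}
Let $\mu=K^{-1/(4r+6)}$ and $n(s)=\tn{N(s)+G}$. For $0<s\le1/2$,
\[
n(s)\lesssim\mu\big(n(s/8)+\kappa^{-1}\tn Y\big).
\]
\end{lem}

\begin{proof}
By symmetry it is enough to estimate the parts of $N$ and $G$ that involve $U$. Both are taken over subsets of $\Omega_u(s)$, where $U$ equals the function $Z$ of Lemma \ref{lem:glue}.

Let $\ell=K^{1/(2r+3)}$, so that $\ell^{-1/2}=\ell^{r+1}K^{-1/2}=\mu$. Take $\psi\in C_c^\infty(\mathbb R^d)$ with integral one and with vanishing moments of orders $1,\dots,r$. We split $Z$ into $Z_\ell=\ell^{-d}\psi(\cdot/\ell)*Z$ and $Z-Z_\ell$.

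For the second part, Taylor's formula gives
\[
\norm{\nabla^j(Z-Z_\ell)}_{\Omega_u(s)}\le C\ell^{r+1}N_{3r+1}(s/2),\qquad j=2r,\ 2r+1 .
\]
By Lemma \ref{lem:int}, this contributes $\lesssim\mu\tn{N(s/4)}$.

For the first part we use Duhamel's formula, with $F=(\partial_t+\cL)Z$. By \eqref{eq:S}, the mollified operator $\nabla^jS(t,t')$ has norm at most $C(\ell^{2r}+t-t')^{-j/2r}$. On the layer $|\rho+K|\le C_1$ we also have the trace inequality
\[
\norm z_{|\rho+K|\le C_1}^2\le C\norm z\norm{\nabla z}+Ch\norm z^2 ,
\]
which we apply to $\nabla^{2r}$ of the mollified solution operator. Since $h\le C(\ell^{2r}+t-t')^{-1/2r}$, we obtain
\begin{equation}\label{eq:kernel}
\norm{\nabla^{2r+1}Z_\ell}+\norm{\nabla^{2r}Z_\ell}_{|\rho+K|\le C_1}\le k(t)\norm{Z(0)}+k*\norm F,
\qquad k(t)=C(\ell^{2r}+t)^{-1-1/(4r)} .
\end{equation}
Now $\norm k_{L^1(0,\infty)}\le C\ell^{-1/2}=C\mu$ and $\tn k\le C_K$. The result follows from \eqref{eq:tn} and Lemma \ref{lem:glue}.
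\end{proof}

\begin{rem}
The kernel \eqref{eq:kernel} shows where the condition $q\ge2r$ enters. The interpolation error is a $q$th derivative on a thin layer. After a time $t$, the dissipation has reduced it to $O(t^{-(q+1/2)/2r})$, which is integrable exactly when $q\ge2r$.
\end{rem}

\subsection{Stability}

The two estimates together give the main result.

\begin{thm}\label{thm:main}
Assume (A1)--(A4). There is a number $K_0$ such that the overset grid approximation \eqref{eq:scheme} is stable, in the sense of \eqref{eq:stable}, for every fixed $K\ge K_0$ for which (M1) or (M2) holds. The number $K_0$ depends only on the geometry, the stencils, the constants in (A1)--(A3), and bounds for finitely many derivatives of the coefficients near $\overline\cN$. It does not depend on $h$, or on how the points of one grid fall within the cells of the other.
\end{thm}

\begin{proof}
Let $J=r(4r+6)+1$, so that $\mu^JK^r=\mu$. Applying Lemma \ref{lem:gain} $J$ times,
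\[
n(s_1)\lesssim\mu^Jn(s_1/8^J)+\mu\kappa^{-1}\tn Y .
\]
By Lemma \ref{lem:diff}, $\tn Y\lesssim\kappa\,n(s_1)$. With \eqref{eq:Nall}, this gives $n(s_1/8^J)\lesssim n(s_1)+\tn Y\lesssim K^rn(s_1)$. Therefore
\[
n(s_1)\le C\mu\,n(s_1)+C_K\mathcal E,
\]
where $C$ is independent of $K$ and $h$. We choose $K_0$ so that $C\mu\le1/2$ and the lemmas apply for $K\ge K_0$. Since $n(s_1)$ is finite,
\[
\tn{N(s_1)+G+Y}\le C_K\mathcal E .
\]

By \eqref{eq:resall} and \eqref{eq:tn}, the residuals of $U$ and $V$ have time integrals bounded by $C_K\mathcal E$. Duhamel's formula and \eqref{eq:S} with $j=0$ give $\norm{U(t)}+\norm{V(t)}\le C_K\mathcal E$. By (R1), the same bound holds for $\norm{\chi_0\bu(t)}$. By \eqref{eq:tn}, $\tn\cR\le(T_0+h\tau)\sup\norm\bu$. Adding \eqref{eq:far}, we get
\[
\sup\norm\bu\le C_K\norm{\bu(0)}+C_K(T_0+h\tau)\sup\norm\bu .
\]
We take $T_0$ and $h$ so small that $C_K(T_0+h\tau)\le1/2$. The solution operator is then bounded, uniformly in $h$, on every time interval of length at most $T_0$. Composing a fixed number of such intervals and using Duhamel's formula proves \eqref{eq:stable}.
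\end{proof}

\begin{rem}
Suppose that the coefficients of the schemes are constant, that the grids are affine lattices in $\mathbb R^d$, and that $\rho$ is linear. Then no localization is needed and every term in $\cR$ is absent. The bounds \eqref{eq:garding} and \eqref{eq:S} follow from Parseval's identity, the latter for all times. The same proof gives $\norm{\bu(t)}\le C_K\norm{\bu(0)}$ for all $t\ge0$, so these approximations have no growing modes at all.
\end{rem}

\section{Convergence}

Although the interpolation is not conservative and the overlap shrinks, the coupling costs no accuracy for smooth solutions.

\subsection{Linear Systems}

\begin{thm}\label{thm:lin}
Under the assumptions of Thm.~\ref{thm:main}, let $\omega$ be a smooth solution of \eqref{eq:pde}. Suppose that the initial error, and the truncation error outside $\cN$, are $O(h^{2r-1})$ in norm. Then $\norm{\bu(t)-\omega(t)}\le Ch^{2r-1}$ on $[0,T]$, provided that the $O(h)$ parts of the coefficients of $L_k$ preserve the order $2r-1$, as they do in Example \ref{ex:central}.
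\end{thm}

\begin{proof}
By (A2), the truncation error in $\cN$ is $O(h^{2r-1})$. The interpolation error is $O(h^{2r})$ and enters the scheme with a factor $O(1/h)$. The result follows from \eqref{eq:stable}.
\end{proof}

\subsection{Nonlinear Systems}

Now let $\Omega$ be a torus, and let $\omega$ be a smooth solution on $[0,T]$ of
\[
\omega_t+\sum_i\partial_{x_i}F_i(\omega)=0 .
\]
We assume that the $F_i$ are smooth near the range of $\omega$, and that a smooth symmetric positive definite matrix $H$ makes each $HF_i'$ symmetric there. The compressible Euler equations away from vacuum are an example. With the operators of Example \ref{ex:central} on the whole of each grid, we solve
\begin{equation}\label{eq:nonlin}
y_t+\sum_i\mathcal D_{k,i}F_i(y)+\gamma h^{2r-1}(-\Delta_k)^ry=0
\end{equation}
at the active points. The fringe values are interpolated according to (A3), and the initial values are exact. Put
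\[
A_i=H(\omega)^{1/2}F_i'(\omega)H(\omega)^{-1/2},
\]
which is symmetric.

\begin{thm}\label{thm:nonlin}
Let $2r-1>1+d/2$. There is a $K_0$ with the following property. If $K\ge K_0$ is fixed and (a) or (b) of Example \ref{ex:central} holds, then for all small $h$ the overset grid solution of \eqref{eq:nonlin} exists on $[0,T]$, and $\norm{\bu(t)-\omega(t)}\le Ch^{2r-1}$. In case (a), $K_0$ may depend on $\gamma$. For $d\le3$, every $r\ge2$ is allowed.
\end{thm}

\begin{proof}
Let $\mathbf L$ be the overset grid matrix of \eqref{eq:central} for the matrices $A_i$. It satisfies (A4) by the Lax--Nirenberg inequality, so Thm.~\ref{thm:main} applies to it.

Put $\mathbf e=H(\omega)^{1/2}(\bu-\omega)$ at the active points. The difference and interpolation weights are scalars, and $H(\omega)$ and $F_i'(\omega)$ vary by $O(h)$ over a stencil. So the linearization of \eqref{eq:nonlin}, written for $\mathbf e$, differs from $\mathbf L$ by a uniformly bounded matrix. As long as $\norm{\mathbf e}_\infty$ is small,
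\[
\norm{\mathbf e_t+\mathbf L\mathbf e}\le Ch^{2r-1}+C\norm{\mathbf e}+Ch^{-1}\norm{\mathbf e}_\infty\norm{\mathbf e}.
\]
While $\norm{\mathbf e}\le h^{1+d/2}$ we have $\norm{\mathbf e}_\infty\le Ch$. Then \eqref{eq:stable} and Gr\"onwall's inequality give $\norm{\mathbf e}\le Ch^{2r-1}$. For small $h$ this is less than $h^{1+d/2}$, so the solution and the bound continue to $t=T$.
\end{proof}

\section{Summary}

We have shown that overset grid methods coupled only by interpolation are stable for general symmetric hyperbolic systems, in any number of dimensions, with an overlap of a fixed number of cells. The two schemes must carry matching dissipation, which can be arranged by changing one of them near the overlap, and the order of the interpolation must be at least that of the dissipation. The stable approximations converge at their design order to smooth solutions of linear and nonlinear systems.

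The difference of the two grid solutions obeys an energy estimate in which the advective fluxes cancel (T1). Its sources are high derivatives of each solution at a distance from the edge of its own grid. Those derivatives are controlled by a single modified equation (T2), with a gain that becomes small as the number of overlap cells grows (T3). The two counterexamples show that if either the interpolation order or the matching is given up, neither more overlap cells nor stronger dissipation need restore stability.

Some questions are not settled here. The results are semi-discrete, and they concern two grids whose overlap stays away from the physical boundary. We have not computed $K_0$. The borderline order $q=2r-1$ remains open, and we do not know whether (M1) and (M2) can both be omitted.

\begin{thebibliography}{99}
\bibitem{Angel} J.B. Angel, J.W. Banks, W.D. Henshaw, High-order upwind schemes for the wave equation on overlapping grids: Maxwell's equations in second-order form, J. Comput. Phys. 352 (2018) 534--567.
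\bibitem{Berger} M.J. Berger, Stability of interfaces with mesh refinement, Math. Comp. 45 (1985) 301--318.
\bibitem{Chesshire} G. Chesshire, W.D. Henshaw, Composite overlapping meshes for the solution of partial differential equations, J. Comput. Phys. 90 (1990) 1--64.
\bibitem{Glaubitz} J. Glaubitz, J. Lampert, A.R. Winters, J. Nordstr\"om, Towards provable energy-stable overset grid methods using sub-cell summation-by-parts operators, J. Comput. Phys. (2026) 115347; arXiv:2509.21442.
\bibitem{GKS} B. Gustafsson, H.-O. Kreiss, A. Sundstr\"om, Stability theory of difference approximations for mixed initial boundary value problems II, Math. Comp. 26 (1972) 649--686.
\bibitem{Islam} M. Islam, N. Sharan, Curvilinear moving overset method for high-order non-dissipative schemes, arXiv:2606.17448.
\bibitem{KGN} D.A. Kopriva, G.J. Gassner, J. Nordstr\"om, On the theoretical foundation of overset grid methods for hyperbolic problems II: Entropy bounded formulations for nonlinear conservation laws, arXiv:2203.11149.
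\bibitem{KNG} D.A. Kopriva, J. Nordstr\"om, G.J. Gassner, On the theoretical foundation of overset grid methods for hyperbolic problems: Well-posedness and conservation, J. Comput. Phys. 448 (2022) 110732; arXiv:2105.04664.
\bibitem{KWN} D.A. Kopriva, A.R. Winters, J. Nordstr\"om, Energy bounds for discontinuous Galerkin spectral element approximations of well-posed overset grid problems for hyperbolic systems, arXiv:2405.04668.
\bibitem{Kreiss} H.-O. Kreiss, On difference approximations of the dissipative type for hyperbolic differential equations, Comm. Pure Appl. Math. 17 (1964) 335--353.
\bibitem{LN} P.D. Lax, L. Nirenberg, On stability for difference schemes; a sharp form of G{\aa}rding's inequality, Comm. Pure Appl. Math. 19 (1966) 473--492.
\bibitem{NS} J.A. Nitsche, A.H. Schatz, Interior estimates for Ritz--Galerkin methods, Math. Comp. 28 (1974) 937--958.
\bibitem{Olsson} F. Olsson, N.A. Petersson, Stability of interpolation on overlapping grids, Comput. Fluids 25 (1996) 583--605.
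\bibitem{Sharan} N. Sharan, C. Pantano, D.J. Bodony, Time-stable overset grid method for hyperbolic problems using summation-by-parts operators, J. Comput. Phys. 361 (2018) 199--230.
\bibitem{Starius} G. Starius, On composite mesh difference methods for hyperbolic differential equations, Numer. Math. 35 (1980) 241--255.
\bibitem{Steger} J.L. Steger, J.A. Benek, On the use of composite grid schemes in computational aerodynamics, Comput. Methods Appl. Mech. Engrg. 64 (1987) 301--320.
\bibitem{Strang} G. Strang, Accurate partial difference methods II. Non-linear problems, Numer. Math. 6 (1964) 37--46.
\bibitem{Trefethen} L.N. Trefethen, Stability of finite-difference models containing two boundaries or interfaces, Math. Comp. 45 (1985) 279--300.
\end{thebibliography}

\end{document}
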